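\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ini}{\operatorname{Ini}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Tac}{\ensuremath{(\mathrm{T}_{\mathrm{ac}})}}
\newcommand{\Tart}{\ensuremath{(\mathrm{T}_{\mathrm{art}})}}

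\begin{document}
\title[Extensions of rational modules]{Products of Ideals, Counting of Paths, and Extensions of Rational Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iovanov characterized the coalgebras whose rational modules are closed under extensions by a topological condition together with the vanishing of an Ext group. We replace these by one condition on products of ideals, for all monomial coalgebras and for all coalgebras whose almost connected subcoalgebras are artinian. For the path coalgebra of an arbitrary quiver we solve the problem completely, by inequalities between numbers of paths. The same inequalities decide coreflexivity when the coradical is coreflexive. No criterion involving only countable dimensional subcoalgebras exists in general: we construct a pointed coalgebra over $\mathbb{Q}$ which satisfies Iovanov's topological condition, and for which his Ext condition is equivalent to the continuum hypothesis.
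\end{abstract}

\maketitle

\section*{Introduction and Preliminaries}

Let $C$ be a coalgebra over a field $\KK$ and let $A=C^*$. The right $C$-comodules can be identified with the rational left $A$-modules, a class which is stable under submodules, quotients and direct sums. If it is also stable under extensions, one can localize the module category at it \cite{Ga}, and $C$ is said to have a \emph{left torsion Rat functor}. This is known to happen when the open left ideals of $A$ are finitely generated \cite{Rad,CNO}. The converse holds when $C$ is \emph{almost connected}, that is, when its coradical $C_0$ is finite dimensional \cite{HR,CNO,Cu}, but it fails in general \cite{TT}. Higher Ext groups in the conilpotent case are treated in \cite{Po}.

The general characterization is due to Iovanov \cite[Theorem 3.7]{I1}: $C$ has a left torsion Rat functor if and only if products of open ideals of $A$ are open and $\Ext^1_A(C_0,C)=0$. Coalgebras with the first property are called \emph{directly coreflexive} in \cite{I2}. As is pointed out there, both conditions are hard to verify, and one would like to read them off a quiver. Partial results of this kind are known. A monomial coalgebra with finitely many paths between any two vertices has a torsion Rat functor on both sides. If the lengths of the paths between any two vertices are bounded, then direct coreflexivity suffices. On the other hand, an acyclic quiver with finitely many arrows between any two vertices may have a path coalgebra which is not coreflexive. For these results see \cite{DIN,I2}.

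We first remove the Ext group from the criterion. Direct coreflexivity says that $C$ is locally finite and that $D^\perp X^\perp=(D\wedge X)^\perp$ for finite dimensional subcoalgebras $D,X$. The idea is to let $D$ be larger. Call $D$ \emph{artinian} if $D^*$ is left Noetherian, and consider the conditions

\smallskip
\noindent\Tac\ $C$ is locally finite, and $D^\perp X^\perp=(D\wedge X)^\perp$ for every almost connected subcoalgebra $D$ and every finite dimensional subcoalgebra $X$;

\noindent\Tart\ the same, with $D$ running over the artinian subcoalgebras.

\smallskip
\noindent Theorems \ref{t.general} and \ref{t.monomial} give the following.

\vspace{.3cm}
\noindent{\bf Theorem.} \emph{For every coalgebra, \Tac\ implies that the left Rat functor is torsion, and this implies \Tart. If $C$ is monomial, or if its almost connected subcoalgebras are artinian, then $C$ has a left torsion Rat functor if and only if \Tart\ holds.}
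\vspace{.3cm}

Neither implication can be reversed in general (Examples \ref{e.order} and \ref{e.morse}).

Our main result is a complete answer for path coalgebras. For a set $S$ of nontrivial paths, let $\Ini S$ and $\Fin S$ be the sets of proper initial and of proper final subpaths of members of $S$, trivial paths included. Theorem \ref{t.path} states:

\vspace{.3cm}
\noindent{\bf Theorem.} \emph{Let $\Gamma$ be any quiver and $\KK$ any field. The path coalgebra $\KK\Gamma$ is directly coreflexive if and only if for all vertices $a,c$ there is $r$ such that
$$|S|\leq r\,(|\Ini S|+|\Fin S|)$$
for every finite set $S$ of nontrivial paths from $a$ to $c$. It has a left torsion Rat functor if and only if, in addition, the term $|\Fin S|$ can be dropped whenever $a$ lies on an oriented cycle.}
\vspace{.3cm}

This criterion does not involve the field, and it can be tested on countable subquivers. It is natural to hope for a criterion with these features for all pointed coalgebras. Theorem \ref{t.ch} shows that there is none.

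\vspace{.3cm}
\noindent{\bf Theorem.} \emph{To an infinite field $\KK$ and an infinite set $\Omega$ one can attach a pointed, directly coreflexive coalgebra $C$ such that $\Ext^1_{C^*}(C_0,C)=0$ if and only if $|\Omega|\leq|\KK|^+$. For $\KK=\mathbb{Q}$ and $\Omega=\mathbb{R}$, the rational modules are closed under extensions if and only if the continuum hypothesis holds.}
\vspace{.3cm}

{\bf Basic properties and notations.}
We use \cite{DNR} for coalgebras and \cite{Ga} for pseudocompact modules. The algebra $A$ carries the finite topology, and $J=C_0^\perp$ is its radical. Every open ideal contains a power of $J$. A product $UV$ of subspaces consists of \emph{finite} sums of products. For subcoalgebras $D,X$, the closure of $D^\perp X^\perp$ is $(D\wedge X)^\perp$. Thus the equality in \Tac\ says that $D^\perp X^\perp$ is closed, and $C$ is locally finite exactly when products of open ideals have open closure.

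A module is rational when each of its elements has an open annihilator. We give rational modules the discrete topology, and their annihilators are closed. Such a module has \emph{finite Loewy length} if a power of $J$ kills it. \emph{Homomorphisms} are $A$-linear and are not assumed continuous.

A continuous linear map $\theta$ between pseudocompact spaces has closed image and is open onto it. We use three standard facts:
\begin{itemize}
\item A linear map $f$ into a discrete space is continuous on the image of $\theta$ as soon as $f\theta$ is continuous. In particular, $f$ is continuous on a finite sum of closed subspaces if it is continuous on each of them.
\item Consequently, a homomorphism from a pseudocompact module to a rational module is continuous on each finitely generated submodule.
\item A pseudocompact module $M$ with $M/\overline{JM}$ finite dimensional is finitely generated (Nakayama's lemma).
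\end{itemize}

Fix orthogonal idempotents $e_i$ with $\sum_ie_i=1$ which lift the identities of the simple factors of $A/J$. Each open ideal contains almost all of them. The \emph{support} of a rational module $N$ is $\{i: e_iN\neq0\}$. For a finite set $F$ of indices, let $K_F$ be the closed ideal generated by $1-\sum_{i\in F}e_i$, and put $C_F=K_F^\perp$. The ideal $K_F+J$ is open, so $C_F$ is almost connected. If $C$ is locally finite, the closure of each $K_F+J^n$ is open, and hence $C_F$ has at most countable dimension.

\section{Extensions and almost connected subcoalgebras}

We start with an observation which confines the problem to finitely many simple comodules.

\begin{lemma}\label{l.support}
Let $M$ be a closed left ideal and $f$ a homomorphism from $M$ onto a rational module $N$. Then the support $F$ of $N$ is finite. In particular, $K_FN=0$ and $f(m)=\sum_{i\in F}f(e_im)$ for $m\in M$.
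\end{lemma}
\begin{proof}
For each $i\in F$ choose $m_i\in e_iM$ with $f(m_i)\neq0$. The sum $m=\sum_im_i$ converges in $M$, and $e_if(m)=f(m_i)\neq0$ for all $i\in F$. But almost all $e_i$ kill $f(m)$.
\end{proof}

Next we translate the problem into one of automatic continuity; compare \cite[Section 3]{I1}. Condition (iv) below shows that the topological condition in Iovanov's theorem follows from the homological one.

\begin{proposition}\label{p.cont}
{\rm(a)} The following are equivalent:
\begin{itemize}
\item[(i)] $C$ has a left torsion Rat functor.
\item[(ii)] Every homomorphism from an open left ideal to a rational module is continuous.
\item[(iii)] Every simple rational module is isomorphic to $A/I$ for an open left ideal $I$ all of whose homomorphisms to rational modules are continuous.
\item[(iv)] $\Ext^1_A(C_0,C)=0$.
\end{itemize}
{\rm(b)} $C$ is directly coreflexive if and only if {\rm(ii)}, or equivalently {\rm(iii)}, holds for homomorphisms into rational modules of finite Loewy length.
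\end{proposition}
\begin{proof}
(a) (i)$\Rightarrow$(ii) The pushout of $I\subseteq A$ along $f:I\to N$ is an extension of $A/I$ by $N$. The annihilator of the image of $1$ is $\ker f$, which is therefore open.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i) Let $N\subseteq P$ with $N$ and $P/N$ rational. We may assume that $P/N$ is cyclic, hence finite dimensional, and by induction on its length that $P/N\cong A/I$ as in (iii). Let $p\in P$ lift $1+I$. The map $I\to N$, $x\mapsto xp$, has open kernel, so $P=N+Ap$ is rational.

(i)$\Rightarrow$(iv) holds because $C$ is an injective comodule.

(iv)$\Rightarrow$(iii) Let $A/I$ be simple rational. Every homomorphism $I\to C$ extends to $A$, so it is continuous. Each rational module embeds in some $C^{(\Lambda)}$, so consider $f=(f_\lambda):I\to C^{(\Lambda)}$. The functionals $\varepsilon f_\lambda$ are continuous, and almost all of them vanish at any given point. They span a finite dimensional space. Otherwise we could choose an independent sequence among them and, $I$ being the full dual of its continuous dual, a point where all its members equal $1$. So they all vanish on an open left ideal $I'\subseteq I$. For $x\in I'$ and $g\in A$ we get $g(f_\lambda(x))=\varepsilon f_\lambda(gx)=0$, and thus $f(I')=0$.

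(b) Let $C$ be directly coreflexive and let $f$ map $I$ onto a rational module $N$ with $J^nN=0$. By Lemma \ref{l.support}, $N$ is killed by the open ideal $U=\overline{K_F+J^n}$, so $\ker f$ contains the open left ideal $UI$. Conversely, assume (iii) for modules of finite Loewy length. The proof of (iii)$\Rightarrow$(i) shows that an extension of a finite dimensional rational module by a rational module of finite Loewy length is rational. For open ideals $U,I$ this applies to $I/UI\subseteq A/UI$, so $UI$ is open.
\end{proof}

\begin{lemma}\label{l.factor}
Let $M$ be a closed left ideal. Suppose that for each $i$ there are finitely many $\eta_s\in J$ and $\tau_s\in M$ with $e_iM\subseteq\sum_s\eta_sM+\sum_sA\tau_s$. Then every homomorphism $f$ from $M$ to a rational module $N$ of finite Loewy length is continuous.
\end{lemma}
\begin{proof}
By induction on the Loewy length, the induced map $M\to N/\operatorname{soc}N$ is continuous. Since $\eta_s$ kills the socle, $m\mapsto f(\eta_sm)=\eta_sf(m)$ is continuous. So $f$ is continuous on each $\eta_sM$ and each $A\tau_s$, and hence on $e_iM$. Now apply Lemma \ref{l.support}.
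\end{proof}

The injectivity in the next lemma is due to N\u ast\u asescu and Torrecillas \cite{NT}.

\begin{lemma}\label{l.artin}
An artinian coalgebra $D$ is almost connected, and it is an injective cogenerator of the category of all left $D^*$-modules. Hence, if $D$ is an artinian subcoalgebra of $C$ and $M$ is a closed left ideal of $A$ all of whose homomorphisms to $D$ are continuous, then $D^\perp M$ is closed.
\end{lemma}
\begin{proof}
A left ideal $L$ of $D^*$ is finitely generated, so it is closed and every homomorphism $L\to D$ is continuous. Such a map factors through $L/(L\cap U)\subseteq D^*/U$ for an open ideal $U$, and it extends to $D^*/U$ because $D$ is an injective comodule. By Baer's criterion $D$ is an injective module. The algebra $D_0^*$ is a Noetherian product of finite dimensional simple algebras, so it is finite dimensional. Thus all simple $D^*$-modules embed in $D$, and $D$ is a cogenerator. Applying this to $M/D^\perp M$, we see that $D^\perp M$ is the intersection of the kernels of the homomorphisms $M\to D$.
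\end{proof}

\begin{theorem}\label{t.general}
Every coalgebra satisfying \Tac\ has a left torsion Rat functor, and every coalgebra with a left torsion Rat functor satisfies \Tart. If all almost connected subcoalgebras of $C$ are artinian, the three properties are equivalent.
\end{theorem}
\begin{proof}
Assume \Tac. Every open left ideal contains an open ideal $I=X^\perp$, so it suffices to show that a homomorphism $f$ from such an $I$ onto a rational module is continuous. By Lemma \ref{l.support}, $f$ kills $K_FI=C_F^\perp X^\perp$ for some finite $F$. This ideal is closed, so $I/K_FI$ is pseudocompact. By local finiteness $I/\overline{(K_F+J)I}$ is finite dimensional. Hence $I/K_FI$ is finitely generated, and $f$ is continuous.

If the left Rat functor is torsion, then $C$ is locally finite by Proposition \ref{p.cont}(b), and \Tart\ follows from Proposition \ref{p.cont}(a) and Lemma \ref{l.artin}. The last assertion is now clear.
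\end{proof}

The following extends the result of \cite{I2} on monomial coalgebras with paths of bounded length.

\begin{corollary}
Suppose that every almost connected subcoalgebra of $C$ has finite coradical filtration. If $C$ is directly coreflexive, then its left and right Rat functors are torsion.
\end{corollary}
\begin{proof}
By local finiteness the almost connected subcoalgebras are finite dimensional. So \Tac\ and its right hand version hold.
\end{proof}

\begin{example}\label{e.order}
\emph{Condition \Tart\ is not sufficient in general.} Let $\Oo=\KK[[x,y]]$, with maximal ideal $\mathfrak m$, and let
$$B=\begin{pmatrix}\Oo&\Oo\\ x\Oo&\KK+x\Oo\end{pmatrix}\subseteq M_2(\Oo).$$
The radical of $B$ has codimension $2$ and is generated as a left ideal by $yE_{11}$, $E_{12}$ and $xE_{21}$. So its powers are open and finitely generated. Still, $B$ is not left Noetherian, because its corner $\KK+x\Oo$ is not Noetherian. Put $N_n=(\Oo/\mathfrak m^n)^2$, of dimension $n(n+1)$, and define the pseudocompact algebra
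$$A=\begin{pmatrix}B&\Xx&\Zz\\0&\prod_nM_n(\KK)&\Yy\\0&0&\KK\end{pmatrix},\qquad
\begin{aligned}\Xx&=\textstyle\prod_n\Hom_\KK(\KK^n,N_n),\\ \Yy&=\textstyle\prod_n\Hom_\KK(N_n,\KK^n),\\ \Zz&=\textstyle\prod_n\End_\KK(N_n),\end{aligned}$$
with multiplication given by composition. Let $C$ be its continuous dual. We have
$$\Xx\Yy=\{z\in\Zz:\ \sup\nolimits_n\operatorname{rank}(z_n)/n<\infty\},$$
so $Q=\Zz/\Xx\Yy$ is a nonzero $M_2(\Oo)$-module. By Lemma \ref{l.artin} it has a nonzero map to a rational $M_2(\Oo)$-module, which is also rational over $A$ via $A\to B$. This gives a nonzero homomorphism from $\Zz\oplus\Yy$ to a rational module which vanishes on the dense submodule $\Xx\Yy\oplus\Yy$. As $\Zz\oplus\Yy$ is a direct summand of an open left ideal, the left Rat functor is not torsion.

Now let $D\subseteq C$ be artinian and let $f$ be a homomorphism from an open left ideal $I$ to a rational module killed by $D^\perp$. We show that $f$ is continuous. For every large $j$, the ideal $I$ contains an open left ideal which is the sum of a finitely generated one and of $\Zz_{\geq j}\oplus\Yy_{\geq j}$, the part in the components $n\geq j$. By Lemma \ref{l.support}, $f$ kills $\Yy_{\geq j}$ for large $j$, and hence kills $\Xx\Yy_{\geq j}$.

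The algebra $B/(B\cap D^\perp)$ is a corner of $D^*$, so it is left Noetherian and $B\cap D^\perp\neq0$. Since $xM_2(\Oo)\subseteq B$, this ideal contains a nonzero scalar matrix $g$. The cokernel of $g$ on $N_n$ has dimension at most $2n\operatorname{ord}(g)$, so $\Zz_{\geq j}=g\Zz_{\geq j}+\Xx\Yy_{\geq j}$. Therefore $f(\Zz_{\geq j})=0$, and $f$ is continuous. By Lemma \ref{l.artin}, $D^\perp I$ is closed. For finite dimensional $D$, the choice $f:I\to I/D^\perp I$ shows that $D^\perp I$ is open. Thus \Tart\ holds.
\end{example}

\section{Monomial coalgebras and periodic paths}

Let $\Pp$ be a set of paths in a quiver which is closed under subpaths. The monomial coalgebra $C=\KK\Pp$ has comultiplication $\Delta(p)=\sum_{p=p'p''}p'\otimes p''$, where paths are written from left to right. Its dual $A$ consists of all formal sums of paths in $\Pp$, multiplied by concatenation, with the paths outside $\Pp$ set to $0$. The $e_i$ are the trivial paths, and $e_aJe_c$ consists of the formal sums of nontrivial paths from $a$ to $c$. If $C$ is locally finite, there are only finitely many arrows of $\Pp$ between any two vertices.

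Since $(\KK c)^\perp=A(1-e_c)\oplus Je_c$ and the first summand is cyclic, \emph{condition {\rm(iii)} of Proposition \ref{p.cont} can be tested on the modules $Je_c$}.

Call a nontrivial closed path $w$ \emph{periodic} if all its powers lie in $\Pp$, and let $D_w$ be the span of the subpaths of these powers.

\begin{lemma}\label{l.periodic}
The coalgebra $D_w$ is artinian.
\end{lemma}
\begin{proof}
Let $\theta\in D_w^*$ be the sum of the paths of length $|w|$ in $D_w$. If $p$ is a path in $D_w$ with $|p|\geq|w|$, then $\theta p$ is the unique path in $D_w$ of length $|p|+|w|$ having $p$ as a final subpath. So $D_w^*$ is generated as a left $\KK[[\theta]]$-module by the finitely many paths of length less than $2|w|$.
\end{proof}

The next lemma holds for any coalgebra. It is a form of Gray's argument on towers of countable groups \cite{Gr}.

\begin{lemma}\label{l.ml}
Let $f$ be a homomorphism from a closed left ideal $M$ onto a module $N$ of countable dimension, and let $g_1,g_2,\ldots\in J$. Then the descending chain of subspaces $g_1\cdots g_nN$ is stationary.
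\end{lemma}
\begin{proof}
Otherwise there are $n_1<n_2<\cdots$ and $m_j\in M$ such that $g_1\cdots g_{n_j}f(m_j)\notin g_1\cdots g_{n_{j+1}}N$. For $\lambda\in\KK^\NN$ the sum $m(\lambda)=\sum_j\lambda_jg_1\cdots g_{n_j}m_j$ converges in $M$. If $\lambda_j$ is the first nonzero coefficient, the later terms add up to an element of $g_1\cdots g_{n_{j+1}}M$, so $f(m(\lambda))\neq0$. Thus $\KK^\NN$, which has uncountable dimension, embeds in $N$.
\end{proof}

\begin{theorem}\label{t.monomial}
The following are equivalent for a monomial coalgebra $C$:
\begin{itemize}
\item[(i)] $C$ has a left torsion Rat functor.
\item[(ii)] $C$ satisfies \Tart.
\item[(iii)] $C$ is directly coreflexive, and $D_w^\perp Je_c$ is closed for every periodic path $w$ and every vertex $c$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is Theorem \ref{t.general}. (ii)$\Rightarrow$(iii) follows from Lemma \ref{l.periodic}, since $D_w^\perp Je_c=D_w^\perp(\KK c)^\perp\cap Ae_c$.

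(iii)$\Rightarrow$(i) Let $f$ map $M=Je_c$ onto a rational module $N$, with finite support $F$. By Proposition \ref{p.cont} it suffices to show that $N$ has finite Loewy length. Assume that it does not. Embed $N$ in a direct sum of copies of $C_F$. Projecting onto countably many suitable copies, we may assume that $N$ has countable dimension.

We first find a periodic path $w$ with $w^jN\neq0$ for all $j$. Call a path $q$ \emph{live} if $qN\neq0$. Subpaths of live paths are live, and there are arbitrarily long live paths. They use only the finitely many arrows between vertices of $F$. So the right infinite paths all of whose finite subpaths are live form a nonempty compact space, stable under the shift. By Birkhoff's recurrence theorem \cite[Chapter 1]{Fu}, it contains a path $\xi$ in which every finite initial subpath occurs infinitely often. By Lemma \ref{l.ml}, $\xi$ has a nontrivial initial subpath $u$ such that $u'N=uN$ for all longer initial subpaths $u'$. Since $u$ occurs again, we can take $u'=wu$, where $w$ is a nontrivial closed path. Then $w^juN=uN\neq0$ for all $j$, as required.

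We now show that $f(w^jM)=0$ for large $j$, which is a contradiction. For a path $p$ beginning with $w$, let $\ell(p)$ be the length of its longest common initial subpath with $www\cdots$. Such a path lies in $D_w$ exactly when $\ell(p)=|p|$. For $E\subseteq\NN$, let $\pi_E:A\to A$ be the projection which keeps the paths beginning with $w$ and having $\ell(p)\in E$. Let $g$ be a path outside $D_w$. Then a path $gq$ begins with $w$ if and only if $g$ does, and in that case $\ell(gq)=\ell(g)$. Hence
\begin{equation}\label{eq.proj}
\pi_E(gm)=\pi_E(g)\,m\qquad(g\in D_w^\perp,\ m\in M).
\end{equation}

Let $W$ be the space of formal sums of the paths $p$ which begin with $w$, end at $c$ and have $\ell(p)\leq|p|-2$. Each of these paths lies in $D_w^\perp M$, which is closed, so $W\subseteq D_w^\perp M$. Write $z\in W$ as a finite sum $\sum_sg_sm_s$ with $g_s\in D_w^\perp$ and $m_s\in M$. By \eqref{eq.proj}, $f(\pi_Ez)=\sum_s\pi_E(g_s)f(m_s)$. The $f(m_s)$ have open annihilators, so
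\begin{equation}\label{eq.far}
\text{for each $z\in W$ there is $n(z)$ with $f(\pi_Ez)=0$ whenever $\min E\geq n(z)$.}
\end{equation}
It follows that there is $n_0$ with $f(\pi_{\{n\}}W)=0$ for all $n\geq n_0$. Otherwise we could choose $z_n\in\pi_{\{n\}}W$ with $f(z_n)\neq0$ for infinitely many $n$, and $z=\sum_nz_n\in W$ would violate \eqref{eq.far}. If $z\in W$ involves only paths with $\ell(p)\geq n_0$, then $z$ is the sum of finitely many $\pi_{\{n\}}z$ with $n\geq n_0$ and of a remainder to which \eqref{eq.far} applies. So $f(z)=0$.

Finally, let $j\geq1$ and $j|w|\geq n_0$. An element of $w^jM$ is the sum of such a $z$ and of a formal sum $z'$ of paths with $\ell(p)\geq|p|-1$ and $|p|>j|w|$. The element $z'$ lies in the submodule generated by the finitely many arrows from vertices of $w$ to $c$. Since $f$ is continuous on this submodule, $f(z')=0$ once $j$ is large enough, independently of $z'$.
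\end{proof}

\begin{example}\label{e.morse}
\emph{Condition \Tac\ is not necessary.} Take a vertex $a$ with two loops $x,y$ and, for each $n\geq1$, one arrow $u_n:a\to b_n$ and $n$ arrows $b_n\to c$. Let $\Pp$ consist of the paths whose part in $x,y$ is a subword of the Thue--Morse word. This infinite word contains no cubes, so there are no periodic paths. The modules $Je_a$ and $Je_{b_n}$ are finitely generated. For $M=Je_c$, each $e_{b_n}M$ is finite dimensional and $e_aM\subseteq xM+yM+(\sum_nu_n)M$. By Lemma \ref{l.factor} and Proposition \ref{p.cont}, $C$ is directly coreflexive. By Theorem \ref{t.monomial}, its left Rat functor is torsion.

Let $D$ be the span of the paths from $a$ to $a$. For $z\in e_aM$, the coefficients of the paths through $b_n$ form a matrix with infinitely many rows and $n$ columns. If $z\in D^\perp M$, the ranks of these matrices are bounded in $n$. But the closure of $D^\perp M$ contains all of $e_aM$. So $D^\perp M$ is not closed.
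\end{example}

\section{Path coalgebras and counting of subpaths}

In this section $C=\KK\Gamma$ is the full path coalgebra of a quiver. For vertices $a,c$, possibly equal, we consider two conditions, in which $S$ runs over the finite sets of nontrivial paths from $a$ to $c$:
\begin{itemize}
\item[(C1)] there is an integer $r\geq1$ with $|S|\leq r(|\Ini S|+|\Fin S|)$ for all $S$;
\item[(C2)] there is an integer $r\geq1$ with $|S|\leq r|\Ini S|$ for all $S$.
\end{itemize}
Either one implies that there are only finitely many arrows from $a$ to $c$.

\begin{theorem}\label{t.path}
Let $\Gamma$ be any quiver and $\KK$ any field.
\begin{itemize}
\item[(a)] $\KK\Gamma$ is directly coreflexive if and only if {\rm(C1)} holds for all $a,c$.
\item[(b)] $\KK\Gamma$ has a left torsion Rat functor if and only if {\rm(C1)} holds for all $a,c$ and {\rm(C2)} holds whenever $a$ lies on an oriented cycle.
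\end{itemize}
\end{theorem}

Necessity will come from a count of parameters.

\begin{lemma}\label{l.count}
Let $K,M\subseteq A$ be the spaces of formal sums of two sets of paths. For $n\geq1$ let $S_n,U_n,V_n$ be finite sets of paths, with the $S_n$ pairwise disjoint and $|S_n|>n(|U_n|+|V_n|)$. Suppose that $p'\in U_n$ and $p''\in V_n$ whenever $p'\in K$ and $p''\in M$ are paths with $p'p''\in S_n$. Then some formal sum of paths in $\bigcup_nS_n$ is not in $KM$.
\end{lemma}
\begin{proof}
The $S_n$-part of a sum of $n$ products $g_sm_s$, with $g_s\in K$ and $m_s\in M$, is a polynomial function of $n(|U_n|+|V_n|)$ coefficients. This function is not onto $\KK^{S_n}$. For finite $\KK$ this follows by counting, and for infinite $\KK$ from the algebraic dependence of its coordinates. Choose $z_n\in\KK^{S_n}$ outside the image. Then $\sum_nz_n\notin KM$.
\end{proof}

Sufficiency rests on the following combinatorial statement. Fix $a$ and $c$. A \emph{head} is a nontrivial path starting at $a$, and a \emph{tail} is a nontrivial path ending at $c$. A set of heads (tails) is \emph{$R$-thin} if at most $R$ of its members end (start) at any given vertex.

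\begin{proposition}\label{p.select}
Put $R=4r+1$.
\begin{itemize}
\item[(a)] If {\rm(C1)} holds with constant $r$, there are $R$-thin sets $H$ of heads and $T$ of tails such that every path from $a$ to $c$ of length at least $2$ has a proper initial subpath in $H$ or a proper final subpath in $T$.
\item[(b)] If {\rm(C2)} holds with constant $r$, there is an $R$-thin set $T$ of tails such that every nontrivial path from $a$ to $c$ has a final subpath in $T$.
\end{itemize}
\end{proposition}
\begin{proof}
The pairs of $R$-thin sets form a compact space in the product topology, and the requirement for any one path is a closed condition. Finitely many paths lie in a finite subquiver, which inherits the hypothesis. So we may assume that $\Gamma$ is finite. It may still have cycles.

\emph{Step 1: a greedy procedure.} Let $G$ be a set of vertices. A \emph{$G$-tail} is a tail all of whose arrows start in $G$. Well-order the $G$-tails so that each comes after its proper nontrivial final subpaths, and inspect them in this order. A tail starting at $v$ is \emph{discarded} if one of its proper final subpaths has been selected. Otherwise it is \emph{selected} if fewer than $R$ tails starting at $v$ have been selected so far, and it \emph{survives} if $R$ have been.

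Let $T$ be the set of selected tails and $T(v)$ the set of those starting at $v$. Call $v$ \emph{full} if $|T(v)|=R$. A vertex at which a survivor starts is full. No member of $T$ is a proper final subpath of another. The $G$-tails which are not discarded are the arrows from $G$ to $c$ and the paths $\alpha t$, where $t$ is a survivor and $\alpha$ is an arrow starting in $G$.

\emph{Step 2: the number of survivors starting at $v$ does not depend on the ordering.} (This is a least action principle of the kind used for abelian networks \cite{BL}.) Denote this number by $\sigma(v)\in\NN\cup\{\infty\}$, and let $n(v,u)$ be the number of arrows $v\to u$. By Step 1,
$$\sigma(v)=\max\Big(0,\ n(v,c)+\sum_{u\in G}n(v,u)\sigma(u)-R\Big)\qquad(v\in G),$$
with $0\cdot\infty=0$. We claim that $\sigma\leq\sigma'$ for every solution $\sigma'$ of this system. If not, consider the first moment at which the number of survivors at some $v$ exceeds $\sigma'(v)$. By then $R+\sigma'(v)+1$ tails at $v$ have escaped being discarded. Each is an arrow or extends an earlier survivor, so their number is at most $n(v,c)+\sum_un(v,u)\sigma'(u)\leq R+\sigma'(v)$. This is a contradiction. So $\sigma$ is the least solution.

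\emph{Step 3: finite sets of paths.} For a full vertex $v$, let $\Rr(v)$ be the set of paths $q_1\cdots q_m$ starting at $v$, with $m\geq0$, where each $q_j$ is a nontrivial proper initial subpath of a selected tail. Suppose that $t=qt'\in T(u)$ with $u$ full and $q,t'$ nontrivial. Then $t'$ is a survivor inspected before $t$, so the end of $q$ became full strictly before $u$ did. It follows that $m<|G|$. Thus $\Rr(v)$ is a finite set of paths in $G$, with full end vertices. Moreover,
\begin{equation}\label{eq.closed}
\text{if $\rho\in\Rr(v)$ ends at $u$ and $t\in T(u)$, then $\Ini\{\rho t\}\subseteq\Rr(v)$.}
\end{equation}

\emph{Step 4: proof of {\rm(b)}.} Let $G$ be the set of all vertices. If no survivor starts at $a$, then every nontrivial path from $a$ to $c$ is selected or discarded, and we are done. Otherwise $a$ is full. Let $S$ be the set of all $\rho t$ with $\rho\in\Rr(a)$ and $t\in T$. A path has at most one final subpath in $T$, so $|S|=R|\Rr(a)|$. By \eqref{eq.closed}, $\Ini S\subseteq\Rr(a)$. This contradicts (C2).

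\emph{Step 5.} Assume (C1) from now on. Steps 1--3 have mirror images for \emph{$G$-heads}, the heads all of whose arrows end in $G$. They produce a set $H$ of heads, its subsets $H(v)$ of heads ending at $v$, and finite sets $\Ll(v)$ of paths ending at $v$. \emph{We claim that every nonempty $G$ contains a vertex with no surviving $G$-tail or with no surviving $G$-head.}

Suppose not. Then $|H(v)|=|T(v)|=R$ for all $v\in G$. For a finite set $\Qq$ of paths in $G$, let $S$ consist of all concatenations $hqt$ with $h\in H$, $q\in\Qq$ and $t\in T$. Such a path determines $h$ and $t$, so $|S|=R^2|\Qq|$.

If there is no oriented cycle in $G$, let $\Qq$ be the set of all paths in $G$, the trivial ones included. A member of $\Ini S$ either has the form $hq'$ with $q'\in\Qq$, or is a proper initial subpath of some $h\in H$. There are at most $R|\Qq|$ of the first kind. A head $h\in H(v)$ has as many proper initial subpaths as proper final subpaths, and the latter are members of $\Qq$ ending at $v$. Summing over $v$ and $h$, we find at most $R|\Qq|$ of the second kind. So $|\Ini S|\leq2R|\Qq|$, and by symmetry $|\Fin S|\leq2R|\Qq|$. Now (C1) gives $R\leq4r$, which is false.

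If there is an oriented cycle $w$ in $G$, let $\Qq=\Qq_L$ consist of the paths $\lambda q\rho$. Here $q$ is a subpath of a power of $w$ of length at most $L$, say from $u$ to $v$, and $\lambda\in\Ll(u)$, $\rho\in\Rr(v)$. Clearly $|\Qq_L|\to\infty$ as $L\to\infty$. By \eqref{eq.closed}, a proper initial subpath of $h\lambda q\rho t$ either has the form $hq'$ with $q'\in\Qq_L$, or is an initial subpath of $h\lambda$. The number of the latter is bounded independently of $L$. So $|\Ini S|\leq R|\Qq_L|+O(1)$, and the same holds for $|\Fin S|$. Letting $L\to\infty$ in (C1) gives $R\leq2r$, again false. The claim is proved.

\emph{Step 6: proof of {\rm(a)}.} By Step 5 we can list the vertices as $v_1,\dots,v_n$ so that, with $G_k=\{v_k,\dots,v_n\}$, the vertex $v_k$ has no surviving $G_k$-tail or no surviving $G_k$-head. By Step 2 this is so for every admissible ordering. Order all tails by taking first the $G_n$-tails, then the remaining $G_{n-1}$-tails, and so on, each group by increasing length. Run the procedure for $G_1$ in this order. For every $k$, an initial part of this run is a run for $G_k$. Do the same with heads, and let $T$ and $H$ be the selected sets.

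Let $p$ be a path from $a$ to $c$ of length at least $2$. Cut it as $p=ht$ at an inner vertex $v_k$ with $k$ least. Then $h$ is a $G_k$-head and $t$ is a $G_k$-tail, so one of them does not survive. Hence $h$ has an initial subpath in $H$, or $t$ has a final subpath in $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.path}]
Fix a vertex $c$ and put $M=Je_c$.

\emph{Sufficiency in {\rm(a)}.} Given $a$, choose $H,T$ by Proposition \ref{p.select}(a). List the members of $H$ ending at $v$ as $h_{v,s}$, and the members of $T$ starting at $v$ as $t_{v,s}$, with $s\leq R$ and missing terms equal to $0$. Put $\eta_s=\sum_vh_{v,s}\in J$ and $\tau_s=\sum_vt_{v,s}\in M$. Every path from $a$ to $c$ of length at least $2$ equals $h_{v,s}q=\eta_sq$ or $qt_{v,s}=q\tau_s$ for some $v$, $s$ and some nontrivial path $q$. Fixing one such expression for each path and collecting terms, we see that every formal sum of these paths lies in $\sum_s\eta_sM+\sum_sA\tau_s$. Only finitely many arrows $a\to c$ remain. So Lemma \ref{l.factor} applies, and $C$ is directly coreflexive by Proposition \ref{p.cont}(b).

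\emph{Sufficiency in {\rm(b)}.} Let $f$ map $M$ onto a rational module $N$, with finite support $F$. If $a$ lies on a cycle, Proposition \ref{p.select}(b) shows in the same way that $e_aM$ is contained in a finitely generated submodule of $M$. Hence $N$ has a finite dimensional submodule $N'$ such that the support of $N/N'$ consists of vertices of $F$ lying on no cycle. All paths of length at least $|F|$ then kill $N/N'$. So $N$ has finite Loewy length, and $f$ is continuous by (a) and Proposition \ref{p.cont}(b).

\emph{Necessity in {\rm(a)}.} The ideal $(\KK a)^\perp(\KK c)^\perp$ is open. So $e_aJ\cdot M$ contains all formal sums of paths from $a$ to $c$ outside some finite set $E_0$. Suppose that (C1) fails. Given $n$ and a finite set $E$, choose $S$ with $|S|>(n+|E|)(|\Ini S|+|\Fin S|)$. Then $S'=S\setminus E$ has $|S'|>n(|\Ini S'|+|\Fin S'|)$. In this way we find sets $S_n$, disjoint from $E_0$ and from each other, to which Lemma \ref{l.count} applies with $K=e_aJ$, $U_n=\Ini S_n$ and $V_n=\Fin S_n$. This is a contradiction.

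\emph{Necessity in {\rm(b)}.} Condition (C1) holds by (a). Let $w$ be a nontrivial closed path at $a$, and suppose that (C2) fails. Let $r_0$ be the number of arrows from vertices of $w$ to $c$. Given $n$, choose $S$ with $|S|>(n+1+r_0)|\Ini S|$. Delete from $S$ those paths whose longest proper initial subpath lies in $D_w$. There are at most $r_0|\Ini S|$ of them, so the remaining set $S'$ has $|S'|>(n+1)|\Ini S|$.

Choose a set $E$ of $L=n|\Fin S|$ positive integers, so large and so far apart that the paths $w^jp$, for $j\in E$ and $p\in S'$, are distinct and longer than all paths used for smaller $n$. Let $S_n$ be the set of these paths; it is contained in $D_w^\perp M$. If $w^jp=p'p''$ with $p'\notin D_w$ and $p''$ nontrivial, then $p'$ is longer than $w^j$. So we can take $U_n=\{w^jq: j\in E,\ q\in\Ini S\}$ and $V_n=\Fin S$, and
$$|S_n|>L(n+1)|\Ini S|\geq nL|\Ini S|+L\geq n(|U_n|+|V_n|).$$
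By Lemma \ref{l.count}, $D_w^\perp M$ is not closed. This contradicts Theorem \ref{t.monomial}.
\end{proof}

A coalgebra is coreflexive exactly when it is directly coreflexive and its coradical is coreflexive \cite[Section 2]{I1}. So we obtain:

\begin{corollary}
$\KK\Gamma$ is coreflexive if and only if the grouplike coalgebra on its vertices is coreflexive and {\rm(C1)} holds for all $a,c$.
\end{corollary}

\begin{example}\label{e.line}
For each $n\geq1$ take an oriented line with $\ell_n\geq1$ vertices, together with $n$ arrows from $a$ to its first vertex and $n$ arrows from its last vertex to $c$. Then $\KK\Gamma$ is directly coreflexive if and only if $n/\ell_n$ is bounded. Indeed, the $n^2$ paths through the $n$th line have $|\Ini S|=|\Fin S|=1+n\ell_n$. Conversely, suppose $n\leq r\ell_n$ for all $n$. Assign the $n$ incoming arrows to the vertices of the line, at most $r$ to each, and cut each path at the vertex assigned to its first arrow. This gives $|S|\leq r|\Fin S|$. Any other two vertices are joined by finitely many paths. The case $\ell_n=1$ is \cite[Example 5.1]{DIN}.
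\end{example}

\begin{remark}
The criterion for right modules is obtained by reversing the arrows, and it is a different condition. For instance, take a loop at $a$, one arrow $a\to b_n$ and $n$ arrows $b_n\to c$. Every finite set $S$ of nontrivial paths starting at $a$ has $|S|\leq|\Fin S|$, so (C1) and the mirror image of the condition on cycles hold. The $n$ paths of length $2$ through $b_n$ to $c$ have $|\Ini S|=2$, so (C2) fails. Thus Theorem \ref{t.path} contains negative answers to Questions 1 and 2 of \cite{I1}.
\end{remark}

\begin{remark}
Multiplicities of simple comodules matter. In Example \ref{e.order}, take $B=\KK$ and $N_n=\KK^n$ instead. Then each $\Zz_{\geq j}\oplus\Yy_{\geq j}$ is cyclic, so all open left ideals are finitely generated and the left Rat functor is torsion. The basic algebra of $A$ is the complete path algebra of Example \ref{e.line} with $\ell_n=1$. So neither property in Theorem \ref{t.path} is Morita--Takeuchi invariant. This disagrees with a statement in \cite[Section 3]{I2}, which we have not used.
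\end{remark}

\section{The homological Ext and the continuum hypothesis}

Let $\KK$ be an infinite field and $\Omega$ an infinite set. An \emph{$n$-grid} is a subset $\Omega'\times\Omega''$ of $\Omega^2$ with $|\Omega'|=|\Omega''|=n\geq1$. The next lemma is classical in substance; see \cite{EK,EH}.

\begin{lemma}\label{l.grid}
Let $\kappa$ be an infinite cardinal. If $|\Omega|\leq\kappa^+$, then $\Omega^2$ has a coloring with $\kappa$ colors in which every $n$-grid receives at least $n$ colors. If $|\Omega|>\kappa^+$, then every coloring with $\kappa$ colors has a monochromatic $n$-grid for each $n$.
\end{lemma}
\begin{proof}
In the first case, well-order $\Omega$ so that each set $\{\beta:\beta\leq\alpha\}$ has an injection $\chi_\alpha$ into $\kappa$. Color $(\alpha,\beta)$ by $\chi_{\max(\alpha,\beta)}(\min(\alpha,\beta))$. In a grid, a row or column indexed by the largest element of $\Omega'\cup\Omega''$ has $n$ distinct colors.

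In the second case, fix $\Omega_0\subseteq\Omega$ of size $\kappa^+$. For each $\alpha\in\Omega$ there is an $n$-element set $\Omega''\subseteq\Omega_0$ with $\{\alpha\}\times\Omega''$ monochromatic. There are only $\kappa^+$ choices for $\Omega''$ and the color, so some $n$ values of $\alpha$ give the same choice.
\end{proof}

Consider the quiver with vertices $a$, $c$, $b_{n,v}$ for $n\geq1$ and $v\in\Omega^2$, and $d_\gamma$ for each grid $\gamma$. It has a loop $x$ at $a$ and, for every $n$-grid $\gamma$ and every $v\in\gamma$, arrows
$$a\xrightarrow{\ y_{n,v}\ }b_{n,v}\xrightarrow{\ u_{v,\gamma}\ }d_\gamma\xrightarrow{\ z_{\gamma,1},\,\dots,\,z_{\gamma,n}\ }c.$$
The arrow $y_{n,v}$ does not depend on $\gamma$. We impose the relations that $x^ny_{n,v}=0$, and that $y_{n,v}u_{v,\gamma}$ is independent of $v\in\gamma$; call this common value $y_\gamma$. The nonzero classes of paths are the vertices, the powers of $x$, and
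$$x^jy_{n,v},\quad x^jy_\gamma,\quad x^jy_\gamma z_{\gamma,l},\quad u_{v,\gamma},\quad u_{v,\gamma}z_{\gamma,l},\quad z_{\gamma,l}\qquad(0\leq j<n,\ 1\leq l\leq n).$$
Each has finitely many factorizations. So they form a basis of a pointed coalgebra $C(\Omega)$ of dimension $|\Omega|$, with $\Delta(p)=\sum_{p=p'p''}p'\otimes p''$. Its dual $A$ consists of their formal sums. As in Section 2, Proposition \ref{p.cont} can be tested on the modules $Je_i$.

\begin{theorem}\label{t.ch}
The coalgebra $C=C(\Omega)$ is directly coreflexive. It has a left torsion Rat functor, equivalently $\Ext^1_A(C_0,C)=0$, if and only if $|\Omega|\leq|\KK|^+$.
\end{theorem}
\begin{proof}
We have $Je_a=Ax$, and $Je_i$ is finite dimensional for $i\neq a,c$. So only $M=Je_c$ needs attention. The spaces $e_{d_\gamma}M$ are finite dimensional, and $e_{b_{n,v}}M\subseteq\sum_{l\leq n}A\zeta_l$, where $\zeta_l=\sum_\gamma z_{\gamma,l}$. Hence
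\begin{equation}\label{eq.others}
\text{for $i\neq a$, $e_iM$ lies in a finitely generated submodule of $M$.}
\end{equation}
Also $e_aM\subseteq xM+(\sum_\gamma y_\gamma)M$. By Lemma \ref{l.factor} and Proposition \ref{p.cont}(b), $C$ is directly coreflexive.

Suppose that $|\Omega|\leq|\KK|^+$. Take a coloring $\chi:\Omega^2\to\KK$ as in Lemma \ref{l.grid} and put
$$\eta=\sum_{n,v}\ \sum_{j<n}\chi(v)^j\,x^jy_{n,v}.$$
Let $M'$ be the space of formal sums of the classes $u_{v,\gamma}z_{\gamma,l}$. We have $\eta\,u_{v,\gamma}z_{\gamma,l}=\sum_{j<n}\chi(v)^jx^jy_\gamma z_{\gamma,l}$. As $v$ runs over an $n$-grid $\gamma$, the Vandermonde vectors $(\chi(v)^j)_{j<n}$ span $\KK^n$. Working separately for each $\gamma$ and $l$, we get $\eta M'=e_aM$.

Let $f$ be a homomorphism from $M$ to a rational module. Since $e_aM'=0$, Lemma \ref{l.support} and \eqref{eq.others} show that $f$ is continuous on $M'$. As $f(\eta m)=\eta f(m)$, it is continuous on $e_aM$ as well. Using Lemma \ref{l.support} and \eqref{eq.others} again, $f$ is continuous on $M$. So the left Rat functor is torsion.

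Suppose now that $|\Omega|>|\KK|^+$. Let $D$ be the span of the $x^j$, $j\geq0$, so that $D^*=\KK[[x]]$. By Proposition \ref{p.cont} and Lemma \ref{l.artin}, it suffices to show that $D^\perp M$ is not closed. Its closure contains
$$z=\sum_{n}\ \sum_{\gamma\text{ an $n$-grid}}\ \sum_{l=1}^nx^{l-1}y_\gamma z_{\gamma,l}.$$
Assume that $z=\sum_{s=1}^rg_sm_s$ with $g_s\in D^\perp$ and $m_s\in M$, and fix $n>2r$. Color $v\in\Omega^2$ by the tuple $(g_s(x^jy_{n,v}))_{s,j}\in\KK^{rn}$. By Lemma \ref{l.grid} there is a monochromatic $n$-grid $\gamma$. The coefficient of $x^jy_\gamma z_{\gamma,l}$ in $g_sm_s$ is
$$\sum_{v\in\gamma}g_s(x^jy_{n,v})\,m_s(u_{v,\gamma}z_{\gamma,l})+g_s(x^jy_\gamma)\,m_s(z_{\gamma,l}).$$
Here $g_s(x^jy_{n,v})$ does not depend on $v\in\gamma$, so these coefficients form a matrix in $(j,l)$ of rank at most $2$. The corresponding matrix for $z$ therefore has rank at most $2r$. But it is the identity matrix of size $n$, a contradiction.
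\end{proof}

\begin{corollary}
Over $\KK=\mathbb{Q}$, the coalgebra $C(\mathbb{R})$ has a left torsion Rat functor if and only if $2^{\aleph_0}=\aleph_1$. Over any infinite field $\KK$, if $|\Omega|=|\KK|^{++}$, then $C(\Omega)$ has no left torsion Rat functor, although all its subcoalgebras of smaller dimension have one.
\end{corollary}
\begin{proof}
Only the last assertion needs an argument. A subcoalgebra $D$ of smaller dimension lies in $C(\Omega')$ for some infinite $\Omega'\subseteq\Omega$ with $|\Omega'|\leq|\KK|^+$. The property passes to subcoalgebras, since a $D^*$-module is rational exactly when it is rational over $C(\Omega')^*$.
\end{proof}

{\bf Closing Remarks.}
For path coalgebras the problem is settled by counting. For monomial coalgebras, and for those whose almost connected subcoalgebras are artinian, it is reduced to the closedness of products of ideals. For arbitrary coalgebras we have only the homological criterion of Proposition \ref{p.cont} and the two implications of Theorem \ref{t.general}. Both implications are strict, and Theorem \ref{t.ch} rules out any criterion that is tested on countable dimensional subcoalgebras. The coalgebras $C(\Omega)$ used for this have uncountable dimension, and we leave the following open.

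\vspace{.3cm}
\noindent{\bf Question 1.} Is there a coalgebra of countable dimension for which the torsion property of Rat is independent of ZFC?

\vspace{.3cm}
\noindent{\bf Question 2.} Does {\rm(C1)}, with $S$ restricted to paths in $\Pp$, characterize the directly coreflexive monomial coalgebras $\KK\Pp$ of countable dimension over an infinite field?

\end{document}
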